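\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\mathrm{t}}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{On convergence of Darboux coordinates for\\ Poisson manifolds of hydrodynamic type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Homogeneous deformations of a Poisson bracket of hydrodynamic type are known to be trivial as formal series. We give two analytic strengthenings. First, the Poisson--Lichnerowicz cohomology still vanishes in positive degree when formal series are replaced by Gevrey series of prescribed order and radius. Second, every Gevrey deformation is trivialized by a map of the same Gevrey order, and we find the best possible radius of this map at every point. For a differential operator it is the modulus of the first zero of the determinant of the dispersion matrix. When such a zero exists, all Darboux coordinates diverge on generic analytic loops, but suitable truncations are canonical up to an exponentially small error.
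\end{abstract}

\section{The convergence problem}\label{sec:1}

This paper determines the growth of the series that trivializes a deformed Poisson bracket of hydrodynamic type. The existence of the series was conjectured by Dubrovin and proved by Degiovanni, Magri and Sciacca \cite{DMS}, by Getzler \cite{Ge}, and by Dubrovin and Zhang \cite{DZ}. Their proofs proceed order by order and give no bound on the terms.

Let $U$ be a domain in $\C^n$ and let $\p=\dd/\dd x$. A differential polynomial is a polynomial in the derivatives $u^{(j)}$, $j\ge1$, with coefficients holomorphic in $u\in U$. We give degree $j$ to $u^{(j)}$ and to $\p^j$. Let $\eta$ be a constant invertible symmetric matrix. A \emph{deformation} of $P_0=\eta\p$ is a series
\[
P=P_0+\e P_1+\e^2P_2+\cdots,\qquad [P,P]=0,
\]
where $P_k$ is a skew-adjoint matrix differential operator of degree $k+1$ and $[\ ,\ ]$ is the Schouten bracket. A \emph{Miura map} is a series $\Psi=u+\sum_{k\ge1}\e^k\Psi_k$ with $\Psi_k$ of degree $k$. These maps form a group. We call $\Psi$ a \emph{Darboux map} of $P$ if
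\begin{equation}\label{darboux}
\Psi'\,P\,\Psi'^*=P_0,
\end{equation}
where the prime is the Fr\'echet derivative and the star is the formal adjoint. The deformation is \emph{trivial} if it has a Darboux map. When $U$ is a ball or $\C^n$, two facts are known:
\begin{itemize}
\item[(F1)] every deformation is trivial \cite{DMS,Ge,DZ};
\item[(F2)] every multivector $Q$ of positive degree with $[P_0,Q]=0$ is a coboundary \cite{Ge}.
\end{itemize}
The coefficients are holomorphic in \cite{Ge}. They are smooth in \cite{DMS}, but the integral formulas used there preserve holomorphy.

A scalar example shows what can be expected. The second KdV operator $2u\p+u_x+\e^2\p^3$ is a deformation of $\p$ in the flat coordinate $a=\sqrt{2u}$. A Darboux map $a\mapsto v$ is obtained by solving Miura's equation $u=\frac12v^2+i\e v_x$. Its $k$-th coefficient contains $(-i/a)^ka^{(k)}$, which grows like $k!$ on a typical analytic function. On the other hand, the linearization of the map at a constant $a=c$ has the symbol $c/(c+i\xi)$, where $\xi$ stands for $\e\p$. Its expansion converges for $|\xi|<|c|$, that is, up to the zeros of the factor $c^2+\xi^2$ in the symbol of the operator. Thus convergence should be sought for the symbols. The map must also be chosen with care: composition with $\exp\sum_kb_k(\e\p)^{2k+1}$, for arbitrary constants $b_k$, produces Darboux maps of arbitrarily fast growth.

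We now define the relevant radius. By a \emph{series} we mean a formal sum $F=\sum_kF_{[k]}(u;\phi_1,\dots,\phi_p)$, where $F_{[k]}$ is a scalar, vector or matrix differential polynomial of total degree $k$, linear in each of $p\ge0$ auxiliary arguments $\phi_i$. Operators are the series with $p=1$. The degree determines the power of $\e$, so we put $\e=1$ except when we evaluate on loops. The Taylor expansion at a constant $c\in U$ reads
\[
F_{[k]}(c+w;\phi)=\sum_{m\ge0}\hat F_{k,m}(\p_1,\dots,\p_{m+p})
[\,\underbrace{w,\dots,w}_{m},\phi_1,\dots,\phi_p],
\]
where $\p_i$ differentiates the $i$-th entry. The \emph{symbol} $\hat F_{k,m}(\xi)$ is a homogeneous polynomial of degree $k$ whose values are multilinear maps. It is taken symmetric in the first $m$ entries. Using Hermitian norms on vectors and the induced norms on multilinear maps, we set
\[
N(\xi)=\frac12\Bigl(\sum_i|\xi_i|+\Bigl|\sum_i\xi_i\Bigr|\Bigr),\qquad
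|F|_{k,m}=\sup_{N(\xi)\le1}\|\hat F_{k,m}(\xi)\|.
\]
For $s\ge1$, the \emph{radius} $\rad_s(F,c)\in[0,\infty]$ is the supremum of the numbers $r$ for which there is a constant $C$ with
\begin{equation}\label{radius}
|F|_{k,m}\le C^{m+1}\,k!^{\,s-1}\,r^{-k}\qquad\text{for all }k,m.
\end{equation}
For $s=1$ this says that the full symbols $\sum_k\hat F_{k,m}$ converge on a common ball for $N$, with bounds exponential in $m$. Differential operators of finite order and difference operators have infinite radius. In general, the radius is positive exactly when $F$ has Gevrey growth of order $s$ on analytic functions near $c$ (Lemma~\ref{lem:values}).

At a constant $c$, the operator $P$ reduces to $g(c;\p)\p$, where $g(c;\xi)=\eta+O(\xi)$. We call $g$ the \emph{dispersion matrix}, and define
\begin{align*}
\rho_1(c)&=\sup\{\,r\le\rad_1(P,c):\ \det g(c;\xi)\ne0\text{ for }|\xi|<r\,\},\\
\rho_s(c)&=\rad_s(P,c)\qquad(s>1).
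\end{align*}

\begin{theorem}\label{th:1}
Let $P$ be any deformation on a ball or on $\C^n$, or a trivial deformation on an arbitrary domain $U$. Then $P$ has a Darboux map $\Psi$ such that
\[
\min\{\rad_s(\Psi,c),\ \rad_s(\Psi^{-1},c)\}=\rho_s(c)
\qquad\text{for all }c\in U,\ s\ge1.
\]
For every other Darboux map the left-hand side is at most $\rho_s(c)$.
\end{theorem}

So a single map is optimal at all points and in all Gevrey classes, and the only loss of radius comes from the zeros of $\det g$. To state the consequences for loops, call $u$ \emph{$(\delta,\ell)$-close to $c$ at $x_0$} if it is holomorphic in the disc $|x-x_0|<\ell$ and $|u-c|\le\delta$ there.

\begin{theorem}\label{th:2}
Let $\Psi$ be the map of Theorem~\ref{th:1} and let $0<r<\rho_1(c)$. There are $C,\delta>0$ such that, for every $\ell>0$ and every $u$ which is $(\delta,\ell)$-close to $c$ at $x_0$, the following hold.
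\begin{itemize}
\item[(a)] $|\Psi_k(u)(x_0)|\le C\,k!\,(r\ell)^{-k}$ for all $k\ge1$, and likewise for $\Psi^{-1}$.
\item[(b)] Let $\bar\Psi$ and $\bar P$ be the truncations of $\Psi$ and $P$ after the order $\e^M$, where $M=\lfloor r\ell/(3|\e|)\rfloor$. If $\phi$ is holomorphic and bounded by $1$ in the same disc, then
\[
\bigl|(\bar\Psi'\bar P\,\bar\Psi'^*-P_0)\phi\,(x_0)\bigr|
\le\frac{C}{\ell}\exp\Bigl(-\frac{2r\ell}{3|\e|}\Bigr).
\]
\end{itemize}
Suppose moreover that $\rad_1(P,c)=\infty$ and that $\det g(c;\xi)$ has a zero. Then:
\begin{itemize}
\item[(c)] No Darboux map satisfies the bound in (a) with $r>\rho_1(c)$.
\item[(d)] Let $\mathcal B_\ell$ be the Banach space of bounded $1$-periodic holomorphic maps $w$ from the strip $|\mathrm{Im}\,x|<\ell$ to $\C^n$, real on the real axis, with $w(0)=0$. For every Darboux map $\Psi$, and all $w$ outside a meagre subset of $\mathcal B_\ell$, the series $\sum_k\e^k\Psi_k(c+w)(0)$ diverges for all $\e\ne0$.
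\end{itemize}
\end{theorem}

If $P$ has finite order, then by compactness (b) gives local coordinates which are canonical up to $O(e^{-\mathrm{const}/|\e|})$ along any analytic loop in $U$. We do not claim that the constant $2/3$ is optimal, and we do not study Borel summability.

Since \cite{DMS,Ge,DZ}, the formal theory has been extended to Jacobi structures \cite{LZ}, to quasiconstant operators of any order \cite{DK}, to difference operators \cite{CW} and to several space variables \cite{CCS,Ca}. These results are algebraic. Analytic normal form theorems on Banach spaces, such as \cite{Ba,KP}, do not concern expansions in differential polynomials. The closest estimate that we know is the Gevrey bound for formal solutions of the Riccati equation (see \cite[\S3.3]{Ni}), which covers the KdV example. We know of no earlier bound for a general deformation.

Our strategy is Moser's path method \cite{Mo}, with $\e$ as the parameter of the path. Let $\D$ multiply the part of degree $k$ of a series by $k$. We shall see that (\ref{darboux}) follows from the two linear equations
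\begin{equation}\label{moser}
L_XP=(\D-1)P,\qquad \D\Psi=\Psi'X.
\end{equation}
Here $L_XP=X(P)-X'P-PX'^*$, and $X(\cdot)$ is the derivative of the coefficients along the vector field $X$. The first equation is a cohomological equation for the \emph{deformed} bracket. We solve it with the splitting $X=Z+P\theta$ that was used for $P_0$ in \cite{DMS}. Two observations prevent a loss of radius:
\begin{enumerate}
\item The remainder of the division of $P$ by $\p$ vanishes on constant loops. This gain compensates the loss caused by $\p^{-1}$.
\item Potentials of closed variational forms can be computed by dilating $x$ instead of $u$. This requires no base point in $U$.
\end{enumerate}
The estimates are prepared in \S\ref{sec:2}. In \S\ref{sec:3} we solve the cohomological equation and prove the Gevrey version of (F2). Examples are given in \S\ref{sec:4}, and the theorems are proved in \S\ref{sec:5}.

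\section{Tame series}\label{sec:2}

This section lists the operations that preserve the radius. The representation by symbols is due to Gelfand and Dickey \cite{GD}, and the norms below are in the spirit of the formal norms of \cite{BK}.

Fix an arbitrary function $R(c,s)$ with values in $[0,\infty]$. A series is \emph{tame} if $\rad_s(F,c)\ge R(c,s)$ for all $c$ and $s$. In each estimate we fix $c$, $s$ and $0<r<R(c,s)$, and write
\[
\gamma_k=r^k\,k!^{\,1-s},\qquad
\|F\|_{r,\delta}=\sum_{k,m}|F|_{k,m}\,\gamma_k\,\delta^m .
\]
Tameness means that, for each such choice, $\|F\|_{r,\delta}$ is finite for small $\delta$. Note that $\gamma_{i+j}\le\gamma_i\gamma_j$. Since $r$ can be increased slightly, factors polynomial in $k$ and bounded shifts of $k$ do not affect tameness. Note also that a series with $p=0$ has $\hat F_{k,0}=0$ for $k\ge1$.

\begin{lemma}\label{lem:calc}
\begin{itemize}
\item[(i)] Finite series are tame.
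\item[(ii)] The norm is submultiplicative under products and under the insertion of one series into an argument of another. For operators, $\|L^*\|_{r,\delta}=\|L\|_{r,\delta}$.
\item[(iii)] $|F'|_{k,m}\le(m+1)|F|_{k,m+1}$.
\item[(iv)] If $\Phi$ is a Miura map and $F\circ\Phi$ is obtained by substituting $\Phi$ for $u$, then $\|F\circ\Phi\|_{r,\delta}\le\|F\|_{r,\delta_1}$, where $\delta_1=\|\Phi-c\|_{r,\delta}$.
\end{itemize}
The bounds in (ii) and (iv) hold coefficientwise in $r$ and $\delta$. All these operations preserve tameness.
\end{lemma}

\begin{proof}
The number $2N(\xi)$ is the sum of the moduli of the entries of the extended list $(\xi_1,\dots,\xi_l,-\sum_i\xi_i)$. It is unchanged by permutations of this list, and it does not increase when several entries are replaced by their sum. Hence $N(\xi')\le N(\xi)$ whenever $\xi'$ is a sublist of $\xi$, or is obtained by summing blocks of $\xi$. In particular $|\xi_i|\le N(\xi)$, and (i) follows from Cauchy's inequalities for the coefficients.

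The symbol of a product, insertion or substitution is a symmetrized sum of composites of symbols. Each factor is evaluated on a sublist or on a list of block sums. Together with $\gamma_{i+j}\le\gamma_i\gamma_j$, this gives the inequalities in (ii) and (iv). Taking the adjoint transposes the symbol and exchanges the last two entries of the extended list. The symbols of $F'$ are $(m+1)\hat F_{k,m+1}$. Finally, for tame $\Phi$ we have $\delta_1\to0$ as $\delta\to0$, because $\Phi(c)=c$.
\end{proof}

The proof of (iv) also applies to a holomorphic change of coordinates in $U$. Such a change acts on $g$ by congruence with its Jacobian matrix. Therefore $\rho_s$ can be computed in any coordinates.

\begin{lemma}\label{lem:div}
Let $\nu$ be a norm on $\C^l$ and $\lambda$ a linear form, with $\lambda(z)=1$ for some $z$ such that $\nu(z)\le2$. If $f=\lambda q$ is a vector-valued homogeneous polynomial of degree $k\ge1$, then
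\begin{equation}\label{division}
\sup_{\nu\le1}\|q\|\le e^4k\,\sup_{\nu\le1}\|f\|.
\end{equation}
Consequently $F$ is tame if $\p F$ is tame, or if $F$ becomes tame when one argument $\phi_i$ is replaced by $\p\phi_i$. Differentiating the symbols with respect to the variable of an argument also preserves tameness.
\end{lemma}

\begin{proof}
Let $\nu(\xi)\le1$. The bound is clear if $|\lambda(\xi)|\ge1/k$. Otherwise apply the maximum principle to $t\mapsto q(\xi+(t-\lambda(\xi))z)$ on $|t|\le1/k$. On the boundary $|\lambda|=1/k$ and $\nu\le1+4/k$, which gives (\ref{division}). For the consequences, take $\nu=N$, take $\lambda=\sum_i\xi_i$ or $\lambda=\xi_i$, and let $z$ be a basis vector. The last claim follows from Cauchy's inequality on a circle of radius $1/k$, which costs a factor $ek$.
\end{proof}

Every operator has a unique decomposition
\begin{equation}\label{split}
L=\p B+E,
\end{equation}
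where $B$ is an operator and $E$ is a matrix of functions. The matrix $E^\tr$ is the value of $L^*$ on the constant identity matrix. By the two lemmas, $E$ and $B$ are tame if $L$ is.

\begin{lemma}\label{lem:inv}
Let $L$ be a tame operator whose part of degree zero is a constant invertible matrix. Suppose that, at each $c$, the matrix $\sum_k\hat L_{k,0}(\xi)$ is invertible for $|\xi|<R(c,1)$. Then $L^{-1}$ is tame.
\end{lemma}

\begin{proof}
We may assume $L_{[0]}=1$. Let $L_c=\sum a_k\p^k$ be the value of $L$ at $c$, and let $L_c^{-1}=\sum b_k\p^k$. For $s=1$, the norm of $L_c^{-1}$ is finite by Cauchy's inequalities. For $s>1$, put $A=\sum\|a_k\|\gamma_k$. The recursion $b_k=-\sum_{j\ge1}a_jb_{k-j}$, and the bound $\binom kj\ge k$ for $0<j<k$, give
\[
\|b_k\|\gamma_k\le A+k^{1-s}A\max_{j<k}\|b_j\|\gamma_j .
\]
So $\|b_k\|\gamma_k$ is bounded. As this holds for all $r<R(c,s)$, the norm of $L_c^{-1}$ is again finite. Now $\|L-L_c\|_{r,\delta}\to0$ as $\delta\to0$, and the Neumann series for $(L_c+(L-L_c))^{-1}$ bounds $\|L^{-1}\|_{r,\delta}$.
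\end{proof}

The last lemma relates the symbols to the values of a series.

\begin{lemma}\label{lem:values}
Given $r<r_1$, $\delta_1>0$ and $p$, there are $C,\delta>0$ such that
\begin{equation}\label{values}
|F_{[k]}(u;\phi)(x_0)|\le C\,\|F\|_{r_1,\delta_1}\,k!^{\,s}(r\ell)^{-k}
\end{equation}
whenever $u$ is $(\delta,\ell)$-close to $c$ at $x_0$ and the $\phi_i$ are holomorphic and bounded by $1$ in the same disc. Conversely, a bound $C\,k!^{\,s}(r\ell)^{-k}$ on all these values implies $\rad_s(F,c)\ge r/2$.
\end{lemma}

\begin{proof}
By homogeneity we may take $\ell=1$ and $x_0=0$. For a multi-index with $|\mu|=k\ge1$, the polydisc $|\xi_i|\le\mu_i/k$ lies in $\{N\le1\}$. So the coefficient of $\xi^\mu$ in $\hat F_{k,m}$ has norm at most $|F|_{k,m}k^k/\prod\mu_i^{\mu_i}$. We use Cauchy's inequalities for $u-c$ and the $\phi_i$, together with $k^k\le e^kk!$ and $j!\le e(j+1)(j/e)^j$. The $m$-th Taylor term is then bounded by
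\[
|F|_{k,m}\,\delta^m\,k!\sum_{|\mu|=k}\prod_ie(\mu_i+1)
\le|F|_{k,m}\,\delta^m\,k!\,q^kA^{m+p},
\]
where $q=r_1/r$ and $A=\sum_{j\ge0}e(j+1)q^{-j}$. Choose $\delta\le\delta_1/A$ smaller than the distance from $c$ to the boundary of $U$, and sum over $m$.

Conversely, Cauchy's inequalities and polarization bound the $m$-th multilinear Taylor term by $C\,k!^{\,s}r^{-k}(e/\delta)^m$ on functions bounded by $1$. On the monomials $x^{\mu_i}$ this term equals $\mu!$ times the coefficient of $\xi^\mu$. It remains to note that $\sum_{|\mu|=k}|\xi^\mu|/\mu!\le(2N(\xi))^k/k!$.
\end{proof}

\section{Tame Poisson cohomology}\label{sec:3}

We write $\nabla f=f'^*(1)$ for the variational derivative of a density $f$. The main result of this section concerns the deformed bracket.

\begin{proposition}\label{prop:1}
Let $P$ be a trivial deformation and suppose that $R(c,s)\le\rho_s(c)$ for all $c,s$. Let $Y$ be a formal vector field such that $Q=L_YP$ is tame. Then there is a formal density $f$ such that $X=Y-P\nabla f$ is tame. In particular, $Q=L_XP$ has a tame potential.
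\end{proposition}

The proof has four steps. The first two establish the observations made in \S\ref{sec:1}.

\medskip\noindent\textbf{Step 1:} \emph{the equation $P\beta=V$.}

\begin{lemma}\label{lem:reg}
Suppose that $R(c,s)\le\rho_s(c)$ for all $c,s$. If $\beta$ is a formal covector and $V=P\beta$ is tame, then $\beta$ is tame.
\end{lemma}

\begin{proof}
Write $P=\p B+E$ as in (\ref{split}). The value of $B$ at $c$ is $g(c;\p)$, so $B^{-1}$ is tame by Lemma~\ref{lem:inv}. The matrix $E$ has positive degree, so $\hat E_{i,m}=0$ unless $i\ge1$ and $m\ge1$. With $\chi=B\beta$, the equation becomes
\begin{equation}\label{chi}
\p\chi=V-E\beta .
\end{equation}
For $0<\tau\le1$, introduce the norm $N_\tau(\xi)=N(\xi)+\tau\sum_i|\xi_i|$. It satisfies $N\le N_\tau\le(1+2\tau)N$. A superscript $\tau$ will mean that $N$ is replaced by $N_\tau$. Thus
\begin{equation}\label{compare}
|F|^\tau_{k,m}\le|F|_{k,m}\le(1+2\tau)^k|F|^\tau_{k,m}.
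\end{equation}
Let $\xi=(\xi',\xi'')$ satisfy $N_\tau(\xi)\le1$, and put $t=\sum_i|\xi'_i|$. Then $N(\xi')\le\min(1,t)$ and $N_\tau(\xi'')\le1-\tau t$. For $i\ge1$ we obtain
\[
\|\hat E_{i,m'}(\xi')\,\hat\beta_{j,m''}(\xi'')\|
\le t(1-\tau t)^j\,|E|_{i,m'}|\beta|^\tau_{j,m''}
\le\frac{|E|_{i,m'}|\beta|^\tau_{j,m''}}{\tau(j+1)} .
\]
Apply (\ref{division}) with $\nu=N_\tau$ to the symbols of degree $k+1$ in (\ref{chi}). Since $(i+j)/(j+1)\le i$, for $m\ge1$ we get
\[
|\chi|^\tau_{k,m}\le e^4(k+1)|V|_{k+1,m}
+\frac{e^4}{\tau}\sum_{\substack{i+j=k+1\\ m'+m''=m}}i\,|E|_{i,m'}\,|\beta|^\tau_{j,m''}.
\]
Let $S_M(F)=\sum_{k,m\le M}|F|^\tau_{k,m}\gamma_k\delta^m$, which is always finite. Using $\gamma_k\le\gamma_{i-1}\gamma_j$, we find
\[
S_M(\chi)\le A+\omega(\delta)\,S_M(\beta),\qquad
\omega(\delta)=\frac{e^4}{\tau}\sum_{i,m\ge1}i\,|E|_{i,m}\,\gamma_{i-1}\,\delta^m .
\]
For small $\delta$, the constant $A$ is finite and independent of $M$, because $V$ is tame. Moreover $\omega(\delta)\to0$ as $\delta\to0$.

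The norm $N_\tau$ dominates $N$ and does not increase on passing to a sublist. So the proof of Lemma~\ref{lem:calc}(ii), applied to $\beta=B^{-1}\chi$, gives $S_M(\beta)\le\|B^{-1}\|_{r,\delta}S_M(\chi)$. Choose $\delta$ with $\omega(\delta)\|B^{-1}\|_{r,\delta}\le1/2$. Then $S_M(\beta)\le2A\|B^{-1}\|_{r,\delta}$ for all $M$. By (\ref{compare}), $\rad_s(\beta,c)\ge r/(1+2\tau)$. Now let $\tau\to0$ and $r\to R(c,s)$.
\end{proof}

\medskip\noindent\textbf{Step 2:} \emph{potentials of variational forms.}

Let $\Omega^p$ be the space of series of $p$-forms in the differentials $\dd u^{(j)}$, $j\ge0$, where $\dd u^{(j)}$ has degree $j$. We regard them as series with $p$ alternating arguments, and set $\Omega^p=0$ for $p<0$. The exterior derivative $\dd$ commutes with $\p$. Let $\iota$ and $\kappa$ be the contractions with the generators of translations and dilations of $x$:
\[
\iota\,\dd u^{(j)}=u^{(j+1)},\qquad \kappa\,\dd u^{(j)}=j\,u^{(j)}.
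\]
On generators one checks that
\begin{equation}\label{cartan}
\dd\iota+\iota\dd=\p,\qquad \dd\kappa+\kappa\dd=\D,\qquad
\iota\p=\p\iota,\qquad \kappa\p-\p\kappa=\iota .
\end{equation}
All these operators preserve tameness. Indeed, $\dd$ is an alternated Fr\'echet derivative and $\iota$ inserts $u_x$ into an argument. The operator $\kappa$ first differentiates the symbols in the variable of that argument and then inserts $u_x$.

The next lemma holds for every $R$. For $p=0$ its proof replaces a Lagrangian by a multiple of its energy, in the sense of the energy operator of \cite{LZ}.

\begin{lemma}\label{lem:pot}
Let $p\ge-1$, $b\in\Omega^p$ and $z\in\Omega^{p+1}$. If $a=\dd b+\p z$ is tame, there are $f\in\Omega^{p-1}$ and $y\in\Omega^p$ such that
\[
\tilde b=b-\dd f-\p y\qquad\text{and}\qquad\tilde z=z+\dd y
\]
are tame.
\end{lemma}

\begin{proof}
Since $\p\tilde z=a-\dd\tilde b$, by Lemma~\ref{lem:div} it is enough to make $\tilde b$ tame. This settles the case $p=-1$. For $p\ge0$, the relations (\ref{cartan}) give
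\[
\iota a=\dd(-\iota b)+\p(b+\iota z).
\]
By induction on $p$, the form $z_1=b+\iota z+\dd y_1$ is tame for some $y_1$. Using (\ref{cartan}) again,
\[
\kappa a-z_1=(\D-1)b-\dd(\kappa b+y_1)+\p\kappa z .
\]
The left-hand side is tame, and $\dd$ and $\p$ are homogeneous. So we may take
\[
\tilde b=b_{[1]}+\sum_{k\ne1}\frac{(\kappa a-z_1)_{[k]}}{k-1}.
\]
The term $b_{[1]}$ is tame because it is a finite series.
\end{proof}

\medskip\noindent\textbf{Step 3:} \emph{the transversal part of the potential.}

Take any formal Darboux map $\Psi_\circ$. The integrals of its components $\Psi_\circ^a$ are Casimir functionals of $P$. Let $\alpha$ be the matrix whose columns are $\alpha^a=\nabla\Psi_\circ^a$. Since $P\alpha^a=0$, Lemma~\ref{lem:reg} shows that $\alpha$ is tame. It equals the identity on constant loops, so $\alpha^{-1}$ is tame by Lemma~\ref{lem:inv}. The adjoint of the operator $\alpha^\tr P$ annihilates constants. Hence (\ref{split}) gives
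\begin{equation}\label{factor}
\alpha^\tr P=\p\,G
\end{equation}
with $G$ tame. The value of $G$ at $c$ is $g(c;\p)$, so $G^{-1}$ is tame too.

Put $h=\alpha^\tr Y$. The Lie derivative along $Y$ of the identity $P\alpha^a=0$ is
\[
P\,\nabla h^a=-Q\alpha^a .
\]
By Lemma~\ref{lem:reg}, $\nabla h^a$ is tame. Since $\dd h^a\equiv\nabla h^a\cdot\dd u$ modulo $\p\Omega^1$, Lemma~\ref{lem:pot} with $p=0$ gives $h=\tilde h+\p y$ with $\tilde h$ tame. Define
\[
Z=(\alpha^\tr)^{-1}\tilde h,\qquad\theta=G^{-1}y .
\]
Then $Z$ is tame, and $Y=Z+P\theta$ by (\ref{factor}). So far the covector $\theta$ is only formal.

\medskip\noindent\textbf{Step 4:} \emph{the tangent part of the potential.}

Put $\Theta=\theta'-\theta'^*$. We have $L_{P\theta}P=-P\Theta P$. This standard identity is immediate for $P_0$ and is covariant under Miura maps. Together with (\ref{factor}) and its adjoint, it gives the operator identity
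\[
\p\,G\,\Theta\,G^*\,\p=\alpha^\tr(L_ZP-Q)\,\alpha .
\]
The right-hand side is tame. Lemma~\ref{lem:div} removes the two factors $\p$, and $G^{-1}$ is tame. Therefore $\Theta$ is tame.

Modulo $\p\Omega^2$ we have $\dd(\theta\cdot\dd u)\equiv\frac12\sum_a(\Theta\,\dd u)_a\wedge\dd u^a$. By Lemma~\ref{lem:pot} with $p=1$, there are a density $f$ and a tame operator $T$ such that $\theta\cdot\dd u\equiv T(\dd u)+\dd f$ modulo $\p\Omega^1$. Integration by parts shows that $\theta-\nabla f=T^*(1)$, which is tame. Hence
\[
X=Y-P\nabla f=Z+P(\theta-\nabla f)
\]
is tame. Hamiltonian vector fields preserve $P$, so $L_XP=Q$. This proves Proposition~\ref{prop:1}.

\medskip
Lemma~\ref{lem:pot} also controls the higher cohomology. Recall from \cite{Ge,LZ} that a $p$-vector is the class, modulo total derivatives, of a density which is homogeneous of order $p$ in odd variables $\zeta_a^{(j)}$. Up to normalization, $[P_0,\cdot\,]$ is induced by
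\[
\dd=\sum_{a,b,j}\eta^{ab}\zeta_b^{(j+1)}\frac{\p}{\p u^{a,(j)}} .
\]
We call a multivector tame if it has a tame density.

\begin{proposition}\label{prop:2}
For every $R$, a tame coboundary of $P_0$ is the coboundary of a tame multivector. In particular, on a ball or on $\C^n$, every tame cocycle of positive degree has a tame potential.
\end{proposition}

\begin{proof}
Identify $\eta\zeta^{(j+1)}$ with $\dd u^{(j)}$. A density is then uniquely a finite sum $\sum_Ib_I\zeta_I$, where the $b_I$ are forms and the $\zeta_I$ are monomials in the undifferentiated $\zeta_a$. The density is tame if and only if all the $b_I$ are. Indeed, their symbols are extracted by finitely many subtractions, restrictions to $\xi_i=0$ and divisions by $\xi_i$. The operator $\dd$ acts on the coefficients $b_I$. So does $\p$, up to terms with smaller $|I|$.

Suppose that $\dd b+\p z$ is tame. We show that $b$ is tame modulo the images of $\dd$ and $\p$, by induction on the largest length $q=|I|$ that occurs in $b$ or $z$. For $|I|=q$, the form $\dd b_I+\p z_I$ is tame, and Lemma~\ref{lem:pot} provides $f_I,y_I,\tilde b_I,\tilde z_I$. Multiply these by $\zeta_I$ and sum over $I$ to obtain $f,y,\tilde b,\tilde z$. The densities
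\[
b_1=b-\tilde b-\dd f-\p y,\qquad z_1=z+\dd y-\tilde z
\]
contain only monomials with $|I|<q$. Also $\dd b_1+\p z_1=\dd b+\p z-\dd\tilde b-\p\tilde z$ is tame. After at most $n+1$ such steps both densities vanish. The last assertion follows from (F2).
\end{proof}

\section{Three examples}\label{sec:4}

The first example is an operator $P=g(\e\p)\p$ with constant coefficients. Skew-adjointness means $g(-\xi)^\tr=g(\xi)$. The first equation in (\ref{moser}) is solved by the linear vector field with symbol $-\frac12\xi\,g_\xi\,g^{-1}$. The second then gives $\Psi=J(\e\p)u$, where
\[
\frac{\dd J}{\dd\xi}=-\frac12\,J\,\frac{\dd g}{\dd\xi}\,g^{-1},\qquad J(0)=1 .
\]
This linear equation is regular on any disc where $g$ is holomorphic and invertible. For the Camassa--Holm operator $\p-\e^2\p^3$ we get $J=(1-\xi^2)^{-1/2}$ and $\rho_1=1$. Theorem~\ref{th:1} says that nonlinear terms add no obstruction to the one visible here.

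The second example is the second Gelfand--Dickey bracket, a differential operator of finite order in $u_1,\dots,u_n$. By the Kupershmidt--Wilson theorem \cite{KW} it is, up to normalization, the image of the bracket $\p$ (with $\eta=1$) under the map $v\mapsto u$ defined by
\[
(\e\p-v_1)\cdots(\e\p-v_n)=(\e\p)^n+u_1(\e\p)^{n-1}+\dots+u_n .
\]
Linearize at a constant state with distinct $v_i$. A variation $e^{\xi x/\e}$ of $v_i$ changes the symbol of the product, as a polynomial in $\lambda$, by
\[
-e^{\xi x/\e}\prod_{j<i}(\lambda+\xi-v_j)\prod_{j>i}(\lambda-v_j).
\]
The values of these polynomials at $\lambda=v_1,\dots,v_n$ form a triangular matrix. So the determinant of the linearization is proportional to $\prod_{j<i}(\xi+v_i-v_j)$, and
\[
\det g=\mathrm{const}\cdot\prod_{j<i}\bigl((v_i-v_j)^2-\xi^2\bigr),\qquad
\rho_1=\min_{i\ne j}|v_i-v_j| .
\]
By Theorem~\ref{th:2}, for $n\ge2$ no choice of Darboux map avoids factorial divergence. The best rate is set by the smallest distance between the roots.

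The third example is the second bracket of the Toda lattice, written as in \cite{DZ} in the variables $(v,u)$, with the shift $S=e^{\e\p}$:
\[
P=\frac1\e\begin{pmatrix}
S\,e^u-e^uS^{-1}&v\,(S-1)\\
(1-S^{-1})\,v&S-S^{-1}
\end{pmatrix}.
\]
Its leading term is nondegenerate where $v^2\ne4e^u$. The shifts contribute to the symbols exponentials of modulus at most $e^{2N(\xi)}$, so $P$ has infinite radius. One finds
\[
\xi^2\det g=4\sinh^2(\xi/2)\,\bigl(4e^u\cosh^2(\xi/2)-v^2\bigr).
\]
Hence $\rho_1$ is the smaller of $2\pi$ and the least modulus of a root of the equation $4e^u\cosh^2(\xi/2)=v^2$.

\section{Proof of the convergence theorems}\label{sec:5}

It remains to integrate the vector field provided by \S\ref{sec:3}.

\begin{proposition}\label{prop:3}
Let $X$ be a tame vector field of positive degree. There is a unique Miura map with $\D\Psi=\Psi'X$. Both $\Psi$ and $\Phi=\Psi^{-1}$ are tame.
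\end{proposition}

\begin{proof}
The equation $k\Psi_k=(\Psi'X)_{[k]}$ determines $\Psi$ recursively. Applying $\D$ to $\Psi\circ\Phi=u$ gives $\D\Phi=-X\circ\Phi$.

Choose $\delta_0$ such that $\Lambda=\|X\|_{r,\delta_0}/\delta_0$ is finite. The symbols of $X$ vanish unless $k\ge1$ and $m\ge1$, so
\[
\|X\|_{tr,\delta}\le\Lambda\,t\,\delta\qquad(0\le t\le1,\ 0\le\delta\le\delta_0).
\]
Let $y(t,\delta)$ and $z(t,\delta)$ be the polynomials obtained from $\|\Psi-c\|_{tr,\delta}$ and $\|\Phi-c\|_{tr,\delta}$ by keeping the terms with $k,m\le M$. Both equal $\delta$ at $t=0$.

Neither $X$ nor $\Phi-c$ has a symbol with $m=0$. Therefore the symbols of $\Psi'X$ and $X\circ\Phi$ with $k,m\le M$ involve only symbols of $\Psi$ and $\Phi$ in the same range. On the norms, $\D$ acts as $t\,\p/\p t$. Lemma~\ref{lem:calc} now gives
\[
\frac{\p y}{\p t}\le\Lambda\delta\,\frac{\p y}{\p\delta}\quad\text{for }\delta\le\delta_0,
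\qquad
\frac{\p z}{\p t}\le\Lambda z\quad\text{as long as }z\le\delta_0 .
\]
By the first inequality, $y(t,\delta_0e^{-\Lambda t})$ is nonincreasing, so $y(1,\delta_0e^{-\Lambda})\le\delta_0$. By the second, $z(1,\delta)\le\delta e^\Lambda$ for $\delta<\delta_0e^{-\Lambda}$. These bounds do not depend on $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Consider any Miura map $\Psi$ and vector field $X$ with $\D\Psi=\Psi'X$. The operation $\D_X=\D-X(\cdot)$ is a derivation of the algebra of operators, and it commutes with adjoints. By symmetry of the second derivative, $(\Psi'X)'=\Psi'X'+X(\Psi')$. Hence $\D_X\Psi'=\Psi'X'$, and
\begin{equation}\label{key}
(\D_X-1)\bigl(\Psi'P\Psi'^*\bigr)=\Psi'\bigl((\D-1)P-L_XP\bigr)\Psi'^* .
\end{equation}
Note that $(\D_X-1)P_0=0$.

Take $R(c,s)=\rho_s(c)$. By hypothesis, or by (F1), there is a formal Darboux map $\Psi_\circ$. The vector field $Y=(\Psi_\circ')^{-1}\D\Psi_\circ$ has positive degree. By (\ref{key}) it satisfies $L_YP=(\D-1)P$, and this bivector is tame. Proposition~\ref{prop:1} gives a tame vector field $X=Y-P\nabla f$, again of positive degree, with $L_XP=(\D-1)P$.

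Let $\Psi$ be the map associated with $X$ by Proposition~\ref{prop:3}, and put $W=\Psi'P\Psi'^*-P_0$. By (\ref{key}), $(\D_X-1)W=0$. If $W\ne0$, its lowest term has some degree $k\ge2$ and satisfies $(k-1)W_{[k]}=0$, which is impossible. So $\Psi$ is a Darboux map, and both $\Psi$ and $\Psi^{-1}$ have radius at least $\rho_s(c)$ for all $c$ and $s$.

For the opposite inequality, let $\Psi$ be any Darboux map and $\Phi$ its inverse. Suppose that both have radius at least $R_1$ for a given pair $(c,s)$. Since $(\Psi')^{-1}=\Phi'\circ\Psi$, equation (\ref{darboux}) and Lemma~\ref{lem:calc} give $\rad_s(P,c)\ge R_1$. This suffices for $s>1$. For $s=1$, let $J(\p)=\sum_kJ_k\p^k$ be the value of $\Psi'$ at $c$. Evaluating (\ref{darboux}) at $c$ gives
\begin{equation}\label{linear}
J(\xi)\,g(c;\xi)\,J(-\xi)^\tr=\eta .
\end{equation}
All three factors are holomorphic for $|\xi|<R_1$, so $\det g$ has no zero there. Thus $R_1\le\rho_1(c)$.
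\end{proof}

Miura maps preserve the Schouten bracket, and they act on densities by the substitutions covered by Lemma~\ref{lem:calc}. So the first assertion of Proposition~\ref{prop:2} now extends from $P_0$ to every trivial deformation, provided that $R(c,s)\le\rho_s(c)$.

\begin{proof}[Proof of Theorem~\ref{th:2}]
Part (a) follows from Theorem~\ref{th:1} and Lemma~\ref{lem:values}.

For (b), equation (\ref{darboux}) shows that
\[
\bar\Psi'\bar P\,\bar\Psi'^*=P_0+\sum_{j=M+1}^{3M}\e^jW_j,\qquad\deg W_j=j+1 .
\]
We may assume $M\ge1$. Choose $r<r_1<r_2<\rho_1(c)$. Truncation does not increase norms. So, for small $\delta_2$, the norm $\|\cdot\|_{r_2,\delta_2}$ of this operator is at most $\|\Psi'\|^2_{r_2,\delta_2}\|P\|_{r_2,\delta_2}<\infty$, uniformly in $M$. By Lemma~\ref{lem:values},
\[
|W_j\phi\,(x_0)|\le C_1(j+1)!\,(r_1\ell)^{-j-1}.
\]
Put $T=r\ell/|\e|$, so that $3M\le T$. The sequence $j!\,T^{-j}$ is nonincreasing for $j\le T$, and $\sum_j(j+1)(r/r_1)^j$ converges. The error is therefore at most $C_2\,\ell^{-1}M!\,T^{-M}$. Finally, since $3>e$,
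\[
M!\,T^{-M}\le M!\,(3M)^{-M}\le e(M+1)(3e)^{-M}\le C_3e^{-2M}\le C_3e^{2-2T/3}.
\]

For (c) and (d), let $\Psi$ be any Darboux map and let $J$ be as in (\ref{linear}). The matrix $g(c;\xi)$ is now entire. So (\ref{linear}) shows that the radius of convergence of $J$ is at most $\rho_1(c)$, which is finite.

Suppose that the bound in (a) holds for some $r$. Take $\ell=1$ and $u=c+\delta\,v\,x^k$ with $|v|=1$. Then $\Psi_k(u)(0)=\delta\,k!\,J_kv$, whence $\|J_k\|\le C\delta^{-1}r^{-k}$. Therefore $r\le\rho_1(c)$, which proves (c).

For (d), the map $q_k(w)=\Psi_k(c+w)(0)$ is a continuous polynomial of degree at most $k$ on $\mathcal B_\ell$, because $w(0)=0$. Its linear part is $J_kw^{(k)}(0)$. If the series converges for some $\e\ne0$, then $w$ belongs to one of the closed sets
\[
\{\,w:\ |q_k(w)|\le A^k\text{ for all }k\ge1\,\},\qquad A=1,2,\dots
\]
It suffices to show that none of them contains a ball. Suppose that one does. Chebyshev's bound for a polynomial outside an interval, applied on the lines through the centre of the ball, gives $|q_k|\le A_1^k$ on the unit ball of $\mathcal B_\ell$. Bernstein's inequality at the origin then gives
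\[
|J_kw^{(k)}(0)|\le kA_1^k\|w\| .
\]
Let $v$ be a basis vector. Take $w=v\sin2\pi kx$ for odd $k$, and $w=v(\cos2\pi kx-1)$ for even $k$. We obtain
\[
|J_kv|\le2k\,A_1^k\,e^{2\pi k\ell}\,(2\pi k)^{-k}.
\]
Then $J$ is entire, which is a contradiction.
\end{proof}

\end{document}
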